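\documentclass[a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A gap above the Fisher type bound for spherical designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite subset of the unit sphere $S^{d-1}$ is a spherical $t$-design if it gives the correct average to every polynomial of degree at most $t$.
Delsarte--Goethals--Seidel gave a lower bound $N(d,t)$ for its size, and a design attaining the bound is called tight.
For fixed $t$ and large $d$, this bound had been improved by only two points.
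In this paper, we extend the integrality theorem of Larman--Rogers--Seidel and Nozaki to small designs, which need not have few distances.
We deduce that for every $t\geq 4$, a non-tight $t$-design has at least $N(d,t)+c_t\sqrt d$ points.
Moreover, in large dimensions the gap is at least $c_td$ for large even $t$, and at least $N(d,t)^{1/2-\varepsilon}$ for large odd $t$.
\end{abstract}

\section{Introduction}
Let $S^{d-1}$ be the unit sphere in $\R^d$ with $d\geq 2$, and $(x,y)$ the standard inner product.
A non-empty finite set $X\subset S^{d-1}$ is called a spherical $t$-design if every polynomial of degree at most $t$ has the same average on $X$ as on $S^{d-1}$.
A central question is how few points a $t$-design can have.

Delsarte, Goethals and Seidel \cite{DGS} proved the Fisher type bound $|X|\geq N(d,t)$, where
\[
N(d,2s)=\binom{d+s-1}{s}+\binom{d+s-2}{s-1},\qquad N(d,2s+1)=2\binom{d+s-1}{s}.
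\]
We call $m=|X|-N(d,t)$ the excess of $X$. A design of excess $0$ is said to be tight.
Bannai and Damerell \cite{BD1,BD2} showed that for $d\geq 3$, a tight $t$-design exists only if $t\leq 5$, $t=7$ or $(d,t)=(24,11)$.

Linear programming improves the Fisher type bound when $t$ is large compared with $d$ \cite{Yudin}.
Much less is known when $t$ is fixed and $d$ grows; see \cite{Dillon} for this range.
For odd $t$, Boyvalenkov, Danev and Nikova \cite{BDN} excluded the odd cardinalities near the bound.
For even $t\geq 4$, Glazyrin and Nozaki \cite{GN} recently excluded excess $1$ in all large dimensions, and further sizes in particular dimensions by semidefinite programming.
As far as we know, there is no $t$ for which a lower bound better than $N(d,t)+2$ has been proved for all large $d$.
In particular, it has been open whether the Fisher type bound is correct up to an additive constant in infinitely many dimensions, for any $t\geq 6$.
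(The corresponding question for the Moore bound for graphs is due to Bollob\'as; see Garbe \cite{Garbe}.)

Our starting point is a theorem on few distance sets, due to Larman, Rogers and Seidel \cite{LRS} for $s=2$ and to Nozaki \cite{Nozaki} in general.
If a sufficiently large subset of $S^{d-1}$ has only $s$ inner products $\beta_1,\ldots,\beta_s$, then
\begin{equation}\label{ratio}
k_i=\prod_{j\ne i}\frac{1-\beta_j}{\beta_i-\beta_j}
\end{equation}
is an integer for each $i$.
Nozaki applies a Lagrange interpolation polynomial to the entries of the Gram matrix.
The result has small rank and equals $A+k_iI$ for a $(0,1)$-matrix $A$, so the eigenvalue $-k_i$ of $A$ has too large a multiplicity to be irrational.
Glazyrin and Nozaki can use this theorem because a design of excess $1$ splits into two $s$-distance sets.
For larger excess, the inner products are only confined to short intervals.

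In the present paper, we show that the integrality survives in an approximate form.
We let the interpolation nodes move with the pair of points, and we expand the interpolation polynomial in the entries of a matrix of rank at most $m$.
This shows, in Section~3, that the ratios (\ref{ratio}) of the zeros of an explicit polynomial depending on $d$, $t$ and $m$ are very close to integers.

In Section~4, we prove that for every $t\geq 4$ there is $c_t>0$ such that every non-tight $t$-design satisfies
\[
|X|\geq N(d,t)+c_t\sqrt d .
\]
If $t\geq 6$, $t\ne 7$ and $d\geq 25$, then this holds for every $t$-design, and so the question above has a negative answer.
For $t=4,5,7$, it shows that the only designs of bounded excess in large dimensions are the tight ones.

In Section~5, we obtain larger gaps when the fixed strength $t$ is large and $d$ is large in terms of $t$.
For even $t$ the excess is at least $c_td$.
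For odd $t\geq t_0(\varepsilon)$ we prove
\[
|X|\geq N(d,t)+N(d,t)^{1/2-\varepsilon},
\]
even when the points are allowed to carry positive weights.

\section{Preliminaries}
Throughout, $t\geq 4$ is fixed, $s=\lfloor t/2\rfloor$ and $T=\sqrt d$.
Asymptotic notation refers to $d\to\infty$.
Implied constants may depend on $t$ and on other parameters declared to be fixed, but not on $d$ or the design.
For $k\in\R$, let $\|k\|$ be the distance from $k$ to the nearest integer.

For $\Omega\subset\R^d$, let $P_l(\Omega)$ be the space of restrictions to $\Omega$ of polynomials of degree at most $l$, and $\Hom_l(\Omega)$ that of homogeneous polynomials of degree $l$.
We use the Gegenbauer polynomials
\begin{equation}\label{gegen}
C_l(x)=\sum_{j=0}^{\lfloor l/2\rfloor}(-1)^j\,\frac{d(d+2)\cdots(d+2l-2j-2)}{2^j\,j!\,(l-2j)!}\,x^{l-2j},
\end{equation}
with $C_0=1$ and $C_l=0$ for $l<0$. They satisfy $C_l(1)=d(d+1)\cdots(d+l-1)/l!$.

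\begin{theorem}[\cite{DGS}]\label{kernel}
With respect to the uniform probability measure on $S^{d-1}$, the following polynomials in $(x,y)$ are reproducing kernels.\\
{\rm (i)} $Q_l:=C_l-C_{l-2}$, for the spherical harmonics of degree $l$.\\
{\rm (ii)} $C_l$, for $\Hom_l(S^{d-1})$.\\
{\rm (iii)} $C_l+C_{l-1}$, for $P_l(S^{d-1})$.
\end{theorem}

For odd $t$ we also need a linear version of Kneser's theorem.

\begin{theorem}[{\cite[Theorem 3.3]{MZ}}]\label{kneser}
Let $Z$ be a finite set, $V,W$ non-zero subspaces of $\R^Z$, and $VW$ the span of their pointwise products.
Suppose that $VW$ is not the direct sum of its restrictions to two complementary non-empty subsets of $Z$.
Then $\dim VW\geq\dim V+\dim W-1$.
\end{theorem}

For a $t$-design of excess $m$, we put
\[
(R,\mu)=\begin{cases}(C_s+C_{s-1},\ m)&\text{if $t=2s$,}\\ (C_s,\ m/2)&\text{if $t=2s+1$.}\end{cases}
\]
For even $t$, the next lemma is Mimura's duality \cite{Mimura}, which is also used in \cite{GN}.

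\begin{lemma}\label{dual}
Let $X$ be a $t$-design of excess $m\leq d/4$.
Then there exist $Y\subset X$ with $|Y|\geq |X|/4$ and vectors $u_x\in\R^m$ for $x\in Y$, such that
\[
(u_x,u_x)=\mu,\qquad \sum_{y\in Y}(u_x,u_y)^2\leq\mu|X|
\]
for all $x\in Y$, and $R((x,y))+(u_x,u_y)=0$ for all distinct $x,y\in Y$.
\end{lemma}
\begin{proof}
It suffices to find $Y$ and an orthogonal projection $\Pi$ of $\R^X$ of rank at most $m$, such that the entries of $|X|\Pi$ on $Y\times Y$ are $\mu$ on the diagonal and $-R((x,y))$ elsewhere.
Indeed, we then write $|X|\Pi$ as a Gram matrix and use $\Pi^2=\Pi$.
Since $X$ is a $2s$-design, restriction to $X$ is an isometry on $P_s(S^{d-1})$ for the normalized counting measure.

Let $t=2s$. The projection onto $P_s(X)$ has entries $R((x,y))/|X|$.
We take $Y=X$ and the projection onto $P_s(X)^\perp$.

Let $t=2s+1$. The projection onto $\Hom_s(X)$ has entries $R((x,y))/|X|$ and rank $R(1)$, and $|X|=2R(1)+m$.
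The space $\Hom_{s+1}(X)$ is orthogonal to $\Hom_s(X)$, because homogeneous polynomials of degree $t$ have average zero.
Take a partition of $X$ into as many non-empty parts $Z$ as possible such that $\Hom_{s+1}(X)=\bigoplus_Z\Hom_{s+1}(Z)$.
Theorem \ref{kneser} applies to $\Hom_{s+1}(Z)=\Hom_s(Z)\Hom_1(Z)$ for each part.
Writing $d_Z$ for the dimension of the span of $Z$, we get
\begin{equation}\label{blocks}
R(1)+m\geq\dim\Hom_{s+1}(X)\geq R(1)+\sum_Z(d_Z-1).
\end{equation}
Hence the parts with $d_Z\geq 2$ span a subspace $V\subset\R^d$ of dimension at most $2m$.
The squared lengths of the projections of the points of $X$ onto $V$ add up to $|X|\dim V/d\leq|X|/2$.
Thus at least half of $X$ lies in parts with $d_Z=1$.

No part is a single point $x$, since otherwise the characteristic function of $x$ would be orthogonal to $\Hom_s(X)$.
So the parts with $d_Z=1$ are antipodal pairs. Let $Y$ contain one point of each such pair.
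On $Y\times Y$, the projection onto $\Hom_{s+1}(X)$ agrees with $I/2$.
Let $\Pi$ be the projection onto $(\Hom_s(X)\oplus\Hom_{s+1}(X))^\perp$.
Its rank is at most $m$ by (\ref{blocks}), and it has the required entries because $|X|/2-R(1)=\mu$.
\end{proof}

Next we describe the zeros of small perturbations of $R$. Let
\[
H(z)=\sum_{j=0}^{\lfloor s/2\rfloor}(-1)^j\frac{s!}{2^j\,j!\,(s-2j)!}\,z^{s-2j}
\]
be the Hermite polynomial. It satisfies $H''-zH'+sH=0$, and it has simple real zeros $h_1>\cdots>h_s$ with $h_{s+1-i}=-h_i$.
Substitute $d=\tau^{-2}$ and put $G(z;\tau)=s!\,\tau^sR(\tau z)$.
By (\ref{gegen}), $G\in\Q[z,\tau]$ and $G(z;0)=H(z)$.
Hence, for $(\tau,w)$ in a fixed neighborhood of $(0,0)$, the zeros of $G(z;\tau)+w$ are $s$ distinct analytic functions $z_i(\tau,w)$ with $z_i(0,0)=h_i$.
Their Taylor coefficients are real algebraic numbers. We define
\[
\ell_i(z;\tau,w)=\prod_{j\ne i}\frac{z-z_j}{z_i-z_j},\qquad
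\psi_i(\tau,w)=\prod_{j\ne i}\frac{1-\tau z_j}{z_i-z_j}.
\]
Put $w_0=s!\,\mu T^{-s}$.
If $d$ is large and $w_0$ is small, then $R+\mu$ has the distinct real zeros $\beta_i=z_i(1/T,w_0)/T$.
From now on, $k_i$ denotes the ratio (\ref{ratio}) of these zeros. Thus
\begin{equation}\label{kpsi}
k_i=\ell_i(T;1/T,w_0)=T^{s-1}\psi_i(1/T,w_0)=O(T^{s-1}).
\end{equation}

Our key lemma is a version of \cite[Lemma 2.4]{Nozaki} which tolerates errors.
In place of conjugate eigenvalues, it uses the classical fact that the product of the non-zero eigenvalues of an integer matrix is a non-zero integer.

\begin{lemma}\label{key}
Let $A$ be a symmetric $(0,1)$-matrix of size $n\geq 2^{19}$, and $M$ a real symmetric matrix of the same size and of rank at most $n/36$.
Let $k\in\R$ and $0<6\zeta\leq n^{-1/4}$.
If $\tr\bigl((M-A-kI)^2\bigr)\leq\zeta^2n$, then $\|k\|\leq 6\zeta$.
\end{lemma}
\begin{proof}
At most $n/36$ eigenvalues of $M-A-kI$ exceed $6\zeta$ in absolute value.
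The span of the other eigenvectors meets $\ker M$ in a space of dimension at least $17n/18$, on which $|(A+kI)v|\leq 6\zeta|v|$.
Hence at least $17n/18$ eigenvalues of $A$ lie within $6\zeta$ of $-k$.
If one of them is rational, then it is an integer and we are done.
Suppose that all of them are irrational.

By Dirichlet's theorem, there are integers $b$ and $1\leq q\leq n^{1/8}$ with $|qk-b|\leq n^{-1/8}$.
The integer matrix $qA+bI$ then has at least $17n/18$ non-zero eigenvalues of absolute value at most $2n^{-1/8}<1$.
Two eigenvalues of $A$ differ by at most $2n$, so every eigenvalue of $qA+bI$ has absolute value at most $3n^{9/8}$.
Taking the product of the non-zero eigenvalues, we obtain
\[
1\leq(2n^{-1/8})^{17n/18}(3n^{9/8})^{n/18}=(3\cdot 2^{17}/n)^{n/18}<1,
\]
a contradiction.
\end{proof}

\section{Approximate integrality}
We can now extend Nozaki's theorem to designs of small excess.

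\begin{theorem}\label{approx}
Fix an integer $J\geq 1$, and suppose that $J\geq 2$ or $s\geq 7$.
There exists $c(t,J)>0$ with the following property.
If $d$ is large and $S^{d-1}$ contains a $t$-design of excess $m$ with $1\leq m\leq c(t,J)\,d^{1/J}$, then
\[
\|k_i\|=O\bigl(m^{J+1/2}\,T^{-Js}\bigr)
\]
for each $i=1,2,\ldots,s$.
\end{theorem}
\begin{proof}
We take $c(t,J)\leq 1/4$. Let $X$ be the design, and let $Y$ and $u_x$ be as in Lemma \ref{dual}.
Put $\tau=1/T$ and $w_{xy}=s!\,T^{-s}(u_x,u_y)$. Then
\begin{equation}\label{wbound}
|w_{xy}|\leq w_{xx}=w_0=o(1),\qquad \sum_{y\in Y}w_{xy}^2=O(m).
\end{equation}
For distinct $x,y\in Y$, the number $T(x,y)$ is a zero of $G(z;\tau)+w_{xy}$.
Thus $T(x,y)=z_j(\tau,w_{xy})$ for exactly one $j$, and in particular $T(x,y)=O(1)$.
Fix $i$, and let $A$ be the adjacency matrix of the graph on $Y$ formed by the pairs with $j=i$.
By the definition of $\ell_i$ and (\ref{kpsi}),
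\begin{equation}\label{exact}
\bigl(\ell_i(T(x,y);\tau,w_{xy})\bigr)_{x,y\in Y}=A+k_iI.
\end{equation}

Let $\tilde\ell_i$ be the Taylor polynomial of $\ell_i$ of degree $J$ in the variable $w$.
The coefficients of $\ell_i$, as a polynomial in $z$, are analytic in $(\tau,w)$. Therefore
\begin{equation}\label{taylor}
\tilde\ell_i(z;\tau,w)-\ell_i(z;\tau,w)=O\bigl(|w|^{J+1}(1+|z|)^{s-1}\bigr).
\end{equation}
For $x\in Y$, consider the polynomial on $\R^d\times\R^m$ given by
\[
F_x(\xi,\eta)=\tilde\ell_i\bigl(T(x,\xi);\tau,s!\,T^{-s}(u_x,\eta)\bigr),
\]
and let $M$ be the symmetric matrix $(F_x(y,u_y))_{x,y\in Y}$.
All $F_x$ lie in $P_{s-1}(\R^d)\otimes P_J(\R^m)$, so the rank of $M$ is at most
\[
\binom{d+s-1}{s-1}\binom{m+J}{J}=O(d^{s-1}m^J).
\]
Since $|Y|\geq d^s/(4\,s!)$, this is at most $|Y|/36$ if $c(t,J)$ is small enough.

By (\ref{exact}) and (\ref{taylor}), the non-diagonal entries of $M-A-k_iI$ are $O(w_0^J|w_{xy}|)$.
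Its diagonal entries are $O(w_0^{J+1}T^{s-1})=O(w_0^Jm/T)=O(w_0^J\sqrt m)$.
By (\ref{wbound}), we get $\tr((M-A-k_iI)^2)\leq\zeta^2|Y|$ with
\[
\zeta=O(w_0^J\sqrt m)=O(m^{J+1/2}T^{-Js})=O(T^{2+1/J-Js}).
\]
Our assumption on $J$ and $s$ gives $2+1/J-Js<-s/2$.
Since $|Y|=O(T^{2s})$, we have $6\zeta\leq|Y|^{-1/4}$ for large $d$, and Lemma \ref{key} applies.
\end{proof}

\begin{remark}
For even $t$ and $m=1$, we have $u_x=\pm1$, and the two classes are the $s$-distance sets found in \cite{GN}.
Theorem \ref{approx} requires no coincidences among the vectors $u_x$.
\end{remark}

\section{The size of non-tight designs}
In this section, we show that the numbers $k_i$ cannot be as close to integers as Theorem \ref{approx} demands.
We split a rational function of $d$ into a polynomial and a small remainder, as in Runge's method; this was done in \cite{GN} for $t=4$ and $m=1$.

Regard $d$ and $\mu$ as variables. By symmetry,
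\[
\sigma(d,\mu)=\sum_{i=1}^sk_i^2,\qquad \pi(d,\mu)=\prod_{i=1}^sk_i
\]
belong to $\Q(d,\mu)$. The first function will bound the excess, and the second will exclude each remaining value.

\begin{lemma}\label{sigma}
There exist $\sigma_0,\sigma_1\in\Q(d)$ and $\gamma>0$ such that, for $0\leq\mu\leq T$,
\[
\sigma(d,\mu)=\sigma_0(d)+\sigma_1(d)\mu+\bigl(\gamma+O(1/T)\bigr)\frac{\mu^2}{d}.
\]
\end{lemma}
\begin{proof}
Write $\Phi(\tau,w)=\sum_i\psi_i(\tau,w)^2=\sum_{j\geq0}\Phi_j(\tau)w^j$. By (\ref{kpsi}),
\[
\sigma=T^{2s-2}\Phi_0(1/T)+s!\,T^{s-2}\Phi_1(1/T)\mu+(s!)^2\bigl(\Phi_2(1/T)+O(w_0)\bigr)\frac{\mu^2}{d},
\]
and $w_0=O(1/T)$.
The coefficients of $1$ and $\mu$ are Taylor coefficients of $\sigma\in\Q(d,\mu)$ at $\mu=0$, so they lie in $\Q(d)$.
It remains to show $\Phi_2(0)>0$.

We have $\Phi(0,w)=\sum_iH'(z_i(0,w))^{-2}$.
The residues of the function $1/(H'(z)(H(z)+w))$ add up to zero, and $H''(y)=-sH(y)\ne0$ at each of the $s-1$ real zeros $y$ of $H'$. Hence
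\[
\Phi(0,w)=\frac1s\sum_{H'(y)=0}\frac{1}{H(y)(H(y)+w)},\qquad
\Phi_2(0)=\frac1s\sum_{H'(y)=0}\frac1{H(y)^4}>0.\qedhere
\]
\end{proof}

\begin{lemma}\label{pole}
For each fixed $\mu>0$, the rational function $\pi(d,\mu)$ is not a polynomial in $d$.
\end{lemma}
\begin{proof}
Let $d$ run over the positive real numbers.
The leading coefficient of $R$ is $a=d(d+2)\cdots(d+2s-2)/s!>0$. Write
\[
f(x)=\frac{R(x)+\mu}{a}=x^s+f_1x^{s-1}+\cdots+f_s .
\]
Then $\pi=\pm f(1)^{s-1}/\Delta$, where $\Delta$ is the discriminant of $f$.
Since $f(1)>0$, it is enough to show that $\Delta$ vanishes for some $d>0$.

Suppose it does not. The zeros of $f$ are real for large $d$, so by continuity they are real for all $d>0$.
Let $d\to0$. By (\ref{gegen}), every coefficient of $R$ is a polynomial in $d$ divisible by $d$.
Hence $f_1,\ldots,f_{s-1}$ stay bounded, while $f_s\to+\infty$.
The sum of the squares of the zeros is $f_1^2-2f_2$, which is bounded above (also for $s=2$).
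So the zeros stay bounded. This contradicts $f_s\to+\infty$.
\end{proof}

\begin{example}
For $t=5$, we have $\beta_1^2=\beta_2^2=(d-2\mu)/(d(d+2))$ and $k_1+k_2=1$. Therefore
\[
2\sigma-1=1-4\pi=d+2+2\mu+\frac{4\mu(\mu+1)}{d-2\mu}.
\]
The last term lies strictly between $0$ and $1$ until $\mu$ reaches about $\sqrt d/2$.
\end{example}

We come to our main result.

\begin{theorem}\label{main}
For every $t\geq4$, there exists $c_t>0$ such that every non-tight spherical $t$-design $X$ in $S^{d-1}$ satisfies
\[
|X|\geq N(d,t)+c_t\sqrt d .
\]
If $t\geq6$, $t\ne7$ and $d\geq25$, then this holds for every spherical $t$-design.
\end{theorem}
\begin{proof}
The second statement follows from the first and \cite{BD1,BD2}.
A non-tight design has excess at least $1$, so after decreasing $c_t$ we need only treat large $d$.
Suppose that $1\leq m\leq cT$, where $c\leq c(t,2)$ is a small constant.

First we show that $m$ is bounded. By Theorem \ref{approx} with $J=2$ and by (\ref{kpsi}),
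\begin{equation}\label{near}
\|\sigma\|=O\bigl(T^{s-1}\mu^{5/2}T^{-2s}\bigr)=O(T^{-1/2})\,\frac{\mu^2}{d}.
\end{equation}
Each of $\sigma_0$ and $\sigma_1$ is a polynomial in $\Q[d]$ plus $O(1/d)$.
Since $d$ and $2\mu$ are positive integers, Lemma \ref{sigma} gives a positive integer $D$, depending only on $t$, such that
\[
D\sigma\equiv\bigl(D\gamma+O(1/\mu)+O(1/T)\bigr)\frac{\mu^2}{d}\pmod 1 .
\]
The right hand side is $O(c^2)$. For small $c$, its absolute value is less than $1/2$ and hence equals $\|D\sigma\|$.
Comparing with (\ref{near}), we get $\gamma=O(1/\mu)+O(T^{-1/2})$.
Thus $m\leq m_0$ for large $d$, where $m_0$ depends only on $t$.

Now fix $m$ with $1\leq m\leq m_0$.
By Lemma \ref{pole}, $\pi$ is a polynomial in $\Q[d]$ plus $(b+o(1))d^{-r}$ for some $b\ne0$ and $r\geq1$.
Clearing the denominators of that polynomial, we see that $\|\pi\|\geq b'd^{-r}$ for some $b'>0$ and all large $d$.
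On the other hand, Theorem \ref{approx} now applies with any fixed $J\geq 2$ once $d$ is large, and with (\ref{kpsi}) it gives
\[
\|\pi\|=O\bigl(T^{(s-1)^2-Js}\bigr).
\]
If $Js>(s-1)^2+2r$, these estimates are incompatible for large $d$.
There are only finitely many $m\leq m_0$, so the theorem follows.
\end{proof}

\begin{remark}
The constant $c_t$ is effectively computable.
Theorem \ref{main} fails for $t=3$, since a regular simplex together with its antipodes is a $3$-design of excess $2$.
For $t=5$, the gap cannot exceed $d$ in general: the Kerdock codes give $5$-designs with $d(d+2)=N(d,5)+d$ points when $d$ is a power of $4$ \cite{Levenshtein}.
\end{remark}

\section{Large strength case}
In this section, we put $n=\lfloor s/2\rfloor$, so that $h_1,\ldots,h_n$ are the positive zeros of $H$.
Write $H(z)=z^{s-2n}K(z^2)$, and let $L=\Q(h_1^2,\ldots,h_n^2)$ be the splitting field of $K$.
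We use a theorem of Schur and the subspace theorem of Schmidt.

\begin{theorem}[\cite{Schur,Schmidt}]\label{cited}\quad\\
{\rm (i)} If $n>12$, then the Galois group of $K$ over $\Q$ is the symmetric group $S_n$.\\
{\rm (ii)} Let $\Lambda_1,\ldots,\Lambda_D$ be linearly independent linear forms in $D\geq2$ variables with real algebraic coefficients, and let $\eta>0$.
Then the non-zero $v\in\Z^D$ with $\prod_j|\Lambda_j(v)|<|v|^{-\eta}$ lie in finitely many proper subspaces of $\Q^D$.
\end{theorem}

\begin{lemma}\label{indep}
Let $a\geq 1$ and $n>\max\{12,2a\}$. Then the products $\prod_{i\in S}h_i$, where $S$ runs over the $a$-subsets of $\{1,\ldots,n\}$, are linearly independent over $L$.
\end{lemma}
\begin{proof}
The Galois group $E$ of $L(h_1,\ldots,h_n)$ over $L$ acts by changing signs of the $h_i$.
We first show that some $h_i/h_j$ is not in $L$.

By Bertrand's postulate, there is a prime $p$ with $s/2<p\leq s-2$.
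A non-zero coefficient of $z^l$ in $H$ has $p$-adic valuation $1$ if $l<p$, and $0$ if $l\geq p$.
So over $\Q_p$, the polynomial $K$ is the product of an Eisenstein polynomial of degree $r$, where $0<r<n$, and a polynomial whose zeros are units.
By $H''-zH'+sH=0$, a zero of $H$ modulo $p$ of multiplicity $e\geq2$ satisfies $p\mid e(e-1)$.
The non-zero zeros have total multiplicity at most $s-p<p$, so they are simple.
Thus the unit zeros lie in the maximal unramified extension of $\Q_p$.
Over that field, the Eisenstein factor splits in a tame extension of degree $r$.
Hence all valuations of non-zero elements of $L$ lie in $\frac1r\Z$. But some $h_i/h_j$ has valuation $1/(2r)$.

Therefore some element of $E$ changes one of two signs and keeps the other.
By Theorem \ref{cited} (i), the normal subgroup $E$ is invariant under all permutations of the coordinates.
Multiplying this element by its image under the transposition of the two coordinates, we obtain a change of exactly two signs.
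Hence $E$ contains the change of any two signs.
If $S\ne S'$, take $i\in S\setminus S'$ and $j\notin S\cup S'$; changing the signs of $h_i$ and $h_j$ negates the product over $S$ and fixes that over $S'$.
So the products are eigenvectors for distinct characters of $E$, and the lemma follows.
\end{proof}

In the next lemma, we apply the subspace theorem to polynomials with a high order of vanishing, in the manner of Corvaja and Zannier \cite{CZ}.

\begin{lemma}\label{noapprox}
Let $0<\varepsilon\leq1$, and let $s$ be sufficiently large in terms of $\varepsilon$. Fix $B$ with $n\leq B\leq2n$.
Fix a map $\phi(\tau,u)$ with values in $\R^n$, analytic at $(0,0)$ with algebraic Taylor coefficients, such that each $\phi_i(0,0)/h_i$ is a non-zero element of $L$.
Then for large $d$, there are no $q\in\Z^n$, $0<\theta\leq T^B$ and $|u|\leq T^{-n}$ with
\begin{equation}\label{close}
|q/\theta-\phi(1/T,u)|\leq T^{-(1+\varepsilon)B}.
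\end{equation}
\end{lemma}
\begin{proof}
Choose an integer $a\geq 3$, depending only on $\varepsilon$, with $(a-1)(1+\varepsilon)>a$.
Let $V$ be the space spanned by the square-free monomials of degree $a$ in $n$ variables, and $D=\dim V=\binom na$.
Let $V'$ consist of those $P\in V$ for which the coefficient of $\tau^iu^j$ in $(\partial^\alpha P)(\phi(\tau,u))$ vanishes whenever $|\alpha|\leq a-2$, $i<4an$ and $j<4a$.
These are at most $16a^2n\binom{n+a-2}{a-2}$ linear conditions, a number of degree $a-1$ in $n$.
So if $n$ is large in terms of $\varepsilon$, then
\begin{equation}\label{dimension}
(a-1)(1+\varepsilon)\dim V'\geq aD+1 .
\end{equation}
Take a basis $P_1,\ldots,P_D$ of $V$ with real algebraic coefficients which contains a basis of $V'$.

Suppose that (\ref{close}) has a solution for infinitely many $d$.
For $P\in V'$ and $|\alpha|\leq a-2$, we have $(\partial^\alpha P)(\phi(1/T,u))=O(T^{-4an})$.
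Taylor's formula at $\phi(1/T,u)$ then gives $P(q/\theta)=O(T^{-(a-1)(1+\varepsilon)B})$.
For the other basis elements, $P_j(q/\theta)=O(1)$. By homogeneity and (\ref{dimension}),
\[
\prod_{j=1}^D|P_j(q)|=O\bigl(T^{aBD-(a-1)(1+\varepsilon)B\dim V'}\bigr)=O(T^{-B}).
\]
The $P_j(q)$ are independent linear forms in the integer vector $v=(\prod_{i\in S}q_i)_{|S|=a}$.
Since $q/\theta\to\phi(0,0)$, we have $v\ne0$ and $|v|=O(T^{aB})$.
By Theorem \ref{cited} (ii) with $\eta=1/(2a)$, there is a non-zero $P\in V$ with rational coefficients such that $P(q)=0$ for infinitely many $d$.
Passing to the limit, we get $P(\phi(0,0))=0$. This contradicts Lemma \ref{indep}.
\end{proof}

\begin{theorem}\label{even}
For every sufficiently large even $t$, there exists $c_t>0$ such that every spherical $t$-design $X$ in $S^{d-1}$ with $d\geq3$ satisfies $|X|\geq N(d,t)+c_td$.
\end{theorem}
\begin{proof}
By \cite{BD1} the excess $m$ is positive, so we need only treat large $d$.
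Suppose that $m\leq c(t,1)d$. Theorem \ref{approx} with $J=1$ gives $\|k_i\|=O(T^{3-s})$.

By (\ref{gegen}), $G(z;\tau)=H(z)+\tau H'(z)+O(\tau^2)$, so that $z_j(\tau,0)=h_j-\tau+O(\tau^2)$.
Since $\sum_jh_j=0$, it follows that $\psi_i(\tau,0)=(1+\tau h_i)/H'(h_i)+O(\tau^2)$. For $1\leq i\leq n$, put
\[
\phi_i(\tau,u)=\tau^{2n-s}\bigl(\psi_i(\tau,\tau u)-\psi_{s+1-i}(\tau,\tau u)\bigr).
\]
If $s$ is even, then $H'$ is odd and $\phi_i(0,0)=2/H'(h_i)$.
If $s$ is odd, then $H'$ is even and the bracket vanishes at $\tau=0$; thus $\phi_i$ is analytic and $\phi_i(0,0)=2h_i/H'(h_i)$.
In both cases $\phi$ satisfies the hypotheses of Lemma \ref{noapprox}.

Put $\theta=T^{2n-1}$ and $u=Tw_0=O(T^{3-s})$. By (\ref{kpsi}), $k_i-k_{s+1-i}=\theta\phi_i(1/T,u)$.
Let $q_i$ be the integer nearest to this number. Then
\[
|q/\theta-\phi(1/T,u)|=O(T^{4-4n}).
\]
For large $n$ and $d$, this contradicts Lemma \ref{noapprox} with $B=2n$ and $\varepsilon=1/2$.
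\end{proof}

For odd $t$, the zeros of $R$ are symmetric about the origin, and this allows a much larger gap.
A weighted $t$-design is a finite set $X\subset S^{d-1}$ with positive weights $\omega_x$, such that $\sum_x\omega_xf(x)$ is the average of $f$ on $S^{d-1}$ for every $f\in P_t(S^{d-1})$.
Its excess is again $m=|X|-N(d,t)$, and (\ref{energy}) below shows that $m\geq0$.
Let $\xi=(\xi_1,\ldots,\xi_n)$, where $\xi_i=z_i(1/T,0)$.
The next lemma plays the role of Theorem \ref{approx}.
Here the matrix of small rank is the Gram matrix itself, and we exploit it by the pigeonhole argument of Siegel's lemma.

\begin{lemma}\label{rational}
Let $t=2s+1$ with $s\geq4$, and let $d$ be large.
Suppose that $S^{d-1}$ contains a weighted $t$-design of excess $m$, and that $\delta:=\sqrt{m+1}\,T^{-s}\leq T^{-3}$.
Then there exist $q\in\Z^n$ and $0<\theta\leq T^n$ with $|q/\theta-\xi|\leq T^3\delta$.
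\end{lemma}
\begin{proof}
Points $x,y$ of the design $X$ are drawn independently according to the weights.
By Theorem \ref{kernel} and parity, $\E[(1+(x,y))R((x,y))^2]=R(1)$.
The integrand is non-negative, and the pairs with $x=y$ contribute $2R(1)^2\sum_x\omega_x^2\geq2R(1)^2/|X|$.
Let $\chi_{xy}$ be $1$ if $|(x,y)|\leq1/2$, and $0$ otherwise. Then
\begin{equation}\label{energy}
\E\bigl[\chi_{xy}R((x,y))^2\bigr]\leq\frac{2R(1)m}{|X|}\leq m .
\end{equation}
Put $G_{xy}=|G(T(x,y);1/T)|$. Thus $\E[\chi_{xy}G_{xy}^2]=O(\delta^2)$, while $\E_y[G_{xy}^2]=O(1)$ for every $x$.

Write $z=T(x,y)$, and let $\hat z$ be a zero of $G(\,\cdot\,;1/T)$ nearest to $z$.
The zeros are bounded and separated, so
\begin{equation}\label{round}
|z-\hat z|(1+|z|)^{s-1}=O(G_{xy}).
\end{equation}
In particular, for every $x$, the event $\chi_{xy}=0$ has probability $O(T^{-2s})$.
Also, the probability over $x$ and $y$ that $|z-\hat z|\geq1$ is $O(\delta^2)$.
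Let $\iota_{xy}\in\Z^n$ be $\pm$ the $i$-th unit vector if $\hat z=\pm\xi_i$, and $0$ if $\hat z=0$.
For an odd polynomial $g$, write $g(\xi)=(g(\xi_1),\ldots,g(\xi_n))$, so that $g(\xi)\cdot\iota_{xy}=g(\hat z)$.
If $\deg g\leq s-1$ and $g$ has bounded coefficients, then (\ref{round}) gives
\begin{equation}\label{gerror}
g(z)-g(\xi)\cdot\iota_{xy}=O\bigl(\chi_{xy}G_{xy}+T^{-1}(1-\chi_{xy})G_{xy}\bigr).
\end{equation}

\emph{Step 1: an approximate linear relation.}
Let $r=\lceil d\log^2d\rceil$, so that $r\delta\to0$.
By a random choice and Markov's inequality, there are $x_1,\ldots,x_r\in X$ such that $(x_a,x_b)=O(1/T)$ for $a\ne b$, and $\sum_a\E_y[\chi_{x_ay}G_{x_ay}^2]=O(r\delta^2)$.
By the Cauchy--Schwarz inequality,
\begin{equation}\label{small}
\E_y\Bigl(\sum_a\chi_{x_ay}G_{x_ay}\Bigr)^2=O(r^2\delta^2).
\end{equation}
The average of $|\sum_a\rho_a\iota_{x_ay}|^4$ over all $\rho\in\{\pm1\}^r$ is at most $3r^2$.
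So at least half of the sign vectors $\rho$ satisfy $\E_y|\sum_a\rho_a\iota_{x_ay}|^4\leq6r^2$.
Cover $[-r,r]^d$ by $2^{o(r)}$ cubes of diameter $T^{-s}$.
Some cube contains $\sum_a\rho_ax_a$ for $2^{r-o(r)}$ of these sign vectors.
This is more than the size of a Hamming ball of radius $r/4$, so two of them, $\rho$ and $\rho'$, differ in at least $r/4$ places.
Put $v=(\rho-\rho')/2\in\{0,\pm1\}^r$ and $\nu(y)=\sum_av_a\iota_{x_ay}\in\Z^n$. Then
\begin{equation}\label{relation}
|v|^2\geq r/4,\qquad\Bigl|\sum_av_ax_a\Bigr|\leq T^{-s},\qquad\E_y|\nu(y)|^4\leq6r^2 .
\end{equation}
With probability $1-o(1)$, we have $\chi_{x_ay}=1$ for all $a$.
Applying (\ref{gerror}) with $g(z)=z$, and using (\ref{small}) and (\ref{relation}), we find that
\begin{equation}\label{along}
|\xi\cdot\nu(y)|\leq T^3\delta\quad\text{with probability }1-o(1).
\end{equation}

\emph{Step 2: $\nu(y)$ is spread out in the other directions.}
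Let $e$ be any unit vector orthogonal to $\xi$.
For $l=1,3,\ldots,2n-1$, put $g_l(z)=Q_l(z/T)/\sqrt{Q_l(1)}$.
Then $g_1(z)=z$, and by (\ref{gegen}) each $g_l$ tends to an odd polynomial of degree $l$.
So the vectors $g_l(\xi)$ tend to a basis of $\R^n$.
Hence $e=g(\xi)$ for some $g=\sum_l\alpha_lg_l$ with $\alpha_l=O(1)$.
Since $1=\sum_{l\geq3}\alpha_l\,e\cdot g_l(\xi)$, the sum $\sum_{l\geq3}\alpha_l^2$ is bounded away from zero.

Put $f(y)=\sum_av_ag(T(x_a,y))$. The design integrates $f^2$ exactly, so
\[
\E_y[f^2]=\sum_l\alpha_l^2\sum_{a,b}v_av_b\frac{Q_l((x_a,x_b))}{Q_l(1)}
\geq\sum_{l\geq3}\alpha_l^2\Bigl(\frac r4-O(r^2T^{-3})\Bigr).
\]
Here we dropped the non-negative term $l=1$, and used that the quotient is $O(T^{-l})$ for $a\ne b$.
Because the $x_a$ are nearly orthogonal, each $y$ has $\chi_{x_ay}=0$ for at most four indices $a$.
Therefore (\ref{gerror}) and (\ref{small}) give
\[
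\E_y(f-e\cdot\nu)^2=O(r^2\delta^2+r/d)=o(r).
\]
Thus $\E_y(e\cdot\nu)^2/r$ is bounded away from zero, while $\E_y(e\cdot\nu)^4\leq6r^2$.
By the Paley--Zygmund and Markov inequalities, there are constants $c_1,c_2,c_3>0$, depending only on $t$, such that
\begin{equation}\label{across}
c_1\sqrt r\leq|e\cdot\nu(y)|\leq c_2\sqrt r\quad\text{with probability at least }c_3 .
\end{equation}

\emph{Step 3: integrality.}
Apply Dirichlet's theorem to the $n-1$ numbers $\xi_2/\xi_1,\ldots,\xi_n/\xi_1$.
It gives a vector $q=\theta\xi+\lambda e\in\Z^n$, where $e$ is a unit vector orthogonal to $\xi$, $0\leq\lambda\leq1/(2c_2\sqrt r)$ and $0<\theta=O(r^{(n-1)/2})$.
In particular $\theta\leq T^n$ for large $d$.
Choose $y$ satisfying the inequalities in both (\ref{along}) and (\ref{across}).
Since $q\cdot\nu(y)$ is an integer and $|\lambda e\cdot\nu(y)|\leq1/2$, we get
\[
\lambda c_1\sqrt r\leq|\lambda e\cdot\nu(y)|=\|\theta\xi\cdot\nu(y)\|\leq\theta T^3\delta .
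\]
Hence $|q/\theta-\xi|=\lambda/\theta\leq T^3\delta$ for large $d$.
\end{proof}

\begin{theorem}\label{odd}
For every $\varepsilon>0$, there exists $t_0$ with the following property.
If $t\geq t_0$ is odd and $d$ is sufficiently large in terms of $t$ and $\varepsilon$, then every weighted $t$-design $X$ in $S^{d-1}$ satisfies
\[
|X|\geq N(d,t)+N(d,t)^{1/2-\varepsilon}.
\]
\end{theorem}
\begin{proof}
We may assume $\varepsilon<1/2$ and $\varepsilon n\geq4$.
Suppose that $m<N(d,t)^{1/2-\varepsilon}$.
Since $N(d,t)\leq T^{2s}$ for large $d$, and $s\geq2n$, we have $\delta\leq\sqrt2\,T^{-(1+2\varepsilon)n}$.
Lemma \ref{rational} gives $q\in\Z^n$ and $0<\theta\leq T^n$ with $|q/\theta-\xi|\leq T^{-(1+\varepsilon)n}$.
This contradicts Lemma \ref{noapprox} with $B=n$, $u=0$ and $\phi_i(\tau,u)=z_i(\tau,0)$.
\end{proof}

\begin{remark}
A linear isometric embedding of $\ell_2^d$ into $\ell_{2s}^k$, or equivalently an expression of $(x_1^2+\cdots+x_d^2)^s$ as a sum of $k$ powers $(v_j,x)^{2s}$ of real linear forms, gives a weighted $(2s+1)$-design with at most $2k$ points \cite{LV,Reznick}.
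So Theorem \ref{odd} improves the standard bound $k\geq b:=\binom{d+s-1}{s}$ to $k\geq b+\frac12b^{1/2-\varepsilon}$, for large fixed $s$ and large $d$.
\end{remark}

We close with the limits of these results.
Theorems \ref{even} and \ref{odd} depend on the subspace theorem, and are therefore not effective in $d$.
We do not claim that any of the gaps above has the true order of magnitude.
In particular, we do not know whether the Fisher type bound can be improved by a constant factor for some fixed $t$.

\end{document}
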